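\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BU}{B\mathrm{U}}
\newcommand{\BSUhat}{B\widehat{\mathrm{SU}(2)}}
\newcommand{\BUhat}{B\widehat{\mathrm{U}(2)}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\hofib}{\mathrm{hofib}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ox}{\mathrm{ox}}
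\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hq}{/\!\!/}

\begin{document}

\title{Flux Quantization of Type IIA in Twisted K-Theory\\ and its Oxidation to M-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banerjee, Sati and Schreiber obtained a quantization of type IIA fluxes that lifts to 11D by replacing twisted K-theory with an unstable rank-2 analogue and omitting $F_8$. We show that neither step is necessary. Stable twisted K-theory, extended by a trivialization of one integral class of degree 8, quantizes all massless RR-fluxes together with $H_3$ and $H_7$, and each of its charges oxidizes to an M-brane charge. Through degree 7, its classifying space is exactly the homotopy fiber of a single mod 2 class on the circle reduction of an 11D quantization law. This gives a necessary and sufficient condition for an M-brane charge to come from twisted K-theory, for any circle bundle and any NS5-charge. The mod 2 class measures half-integral D2-charge, and its Bockstein is the twisted integral equation of motion. No other 11D law that receives all K-theory charges has a smaller discrepancy.
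\end{abstract}

\tableofcontents

\section{The Flux Quantization}

\paragraph{The Gauss Laws in 10D and 11D.}
On a Cauchy surface $X^9$, the flux densities of massless type IIA supergravity obey
\begin{equation}\label{IIA}
\begin{aligned}
 \dd F_2&=0, &\qquad \dd F_{2k+2}&=H_3\wedge F_{2k}\quad(k\geq1),\\
 \dd H_3&=0, & \dd H_7&=\tfrac12F_4\wedge F_4-F_2\wedge F_6 .
\end{aligned}
\end{equation}
Let $Y^{10}\to X^9$ be a circle bundle with connection $\theta$ and curvature $F_2$, and put $G_4=F_4+H_3\wedge\theta$ and $G_7=H_7+F_6\wedge\theta$. Apart from the equation for $F_8$, the system \eqref{IIA} is then equivalent to the Gauss laws of 11D supergravity:
\begin{equation}\label{11D}
 \dd G_4=0,\qquad \dd G_7=\tfrac12G_4\wedge G_4 .
\end{equation}

A \emph{flux quantization law} for such a system is a space whose minimal Sullivan model has the fluxes as generators and the Gauss laws as differential. A \emph{charge} is a map into that space \cite{FSS23,SS25}. An 11D law $\cB$ reduces to the 10D law $\Cyc(\cB)=L\cB\hq S^1$ \cite{BMSS19}. \emph{Hypothesis H} is the choice $\cB=S^4$ \cite{FSS20}.

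The customary law in 10D is instead twisted K-theory of rank zero, classified by
\begin{equation}
 \cT:=\BU\hq B\mathrm U(1).
\end{equation}
It accounts for $F_8$ and misses $H_7$, while $\Cyc(\cB)$ does the opposite. Our subject is the integral relation between the two.

\paragraph{Earlier Comparisons.}
Diaconescu, Moore and Witten matched the two sides at the level of partition functions for vanishing $H_3$, and proposed a twisted ``integral equation of motion'' for the general case \cite[\S11]{DMW03}. The twisted case was pursued in \cite{MS04,BV05}, and rationally in \cite{BMSS19}.

Banerjee, Sati and Schreiber \cite{BSS26} introduced the 11D law $\BSUhat$, the homotopy fiber of $c_2^2$ on $B\mathrm{SU}(2)$, and proved that a map $S^4\to\BSUhat$ is an isomorphism on $\pi_{\leq7}$. They interpret $\Cyc(\BSUhat)$ as an unstable form of twisted K-theory because it receives a map from the analogous space $\BUhat$. That map covers only the sector $H_3=F_6=0$, and they give no comparison with $\cT$ itself.

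Golub, Sati and Schreiber \cite{GSS26a} then showed that Hypothesis H, together with a smallness condition on the circle, implies quantization in a deformation of twisted K-theory by string charge. In \cite{GSS26b,GSS26c} they incorporate the Romans mass and the full Borcherds hierarchy. Their massless laws refine $\Cyc(S^4)$ and map to twisted K-theory.

We ask the converse question, whether twisted K-theory as a whole lifts to 11D, and we determine exactly which 11D charges arise. This cannot be done within Cohomotopy: there are K-theory classes that satisfy all of \eqref{IIA} and whose fluxes come neither from $\Cyc(S^4)$ nor from $\Cyc(\BSUhat)$ (Ex.~\ref{Missing}).

\paragraph{Twisted K-Theory with String Charge.}
There is a canonical integral class (Lems.~\ref{Gq} and~\ref{RealForms})
\begin{equation}
 q\in H^8(\cT;\Z),\qquad q|_{\BU}=c_2^2-c_1c_3 .
\end{equation}
The polynomial on the right is one of the classes of Koschorke \cite{Kos70}, which Atiyah and Segal brought into twisted K-theory \cite[\S9]{AS06}. We set
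\begin{equation}
 \cK:=\hofib\big(q:\cT\to K(\Z,8)\big).
\end{equation}
This is a flux quantization law for the whole system \eqref{IIA}, including $F_8$ (Cor.~\ref{Admissible}). The RR-flux of a twisted K-theory class $x$ is
\begin{equation}\label{FluxFormula}
 F_2+F_4+F_6+\cdots=\frac{F_2/2}{\sinh(F_2/2)}\,\ch(x).
\end{equation}
Some such correction to the Chern character is unavoidable (Rem.~\ref{Correction}). On untwisted bundles of rank 2 we have $q=c_2^2$, so the space $\BUhat$ of \cite{BSS26} is the restriction of $\cK$ to $B\mathrm U(2)$.

The idea of deforming K-theory by the string charge is due to \cite{BSS26,GSS26a}. We claim no priority for it, nor for the existence of K-theory-valued comparison maps under Hypothesis H, and we have not matched our normalizations with those of \cite{GSS26a}. What is new, to our knowledge, is the following theorem and the criterion it yields.

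\paragraph{The Oxidation to 11D.}
In 11D we use the evident two-stage law
\begin{equation}
 \cM:=\hofib\big(\iota^2:K(\Z,4)\to K(\Z,8)\big).
\end{equation}
A charge in $\cM$ is an integral 4-class with a trivialization of its square. In the dimensions of interest, $\cM$ is what $\BSUhat$ becomes when $\mathrm{SU}(2)$ is replaced by $E_8$.

We construct a flux-preserving \emph{oxidation map} $\ox:\cK\to\Cyc(\cM)$. Our main result (Thm.~\ref{Main}) is that, on the 7th Postnikov section $[\cK]_7$, it fits into a homotopy fiber sequence
\begin{equation}\label{MainSequence}
 \boxed{\;[\cK]_7\xrightarrow{\ \ox\ }\Cyc(\cM)\xrightarrow{\ \omega\ }K(\Z/2,6).\;}
\end{equation}
In particular, $[\cK]_7\simeq\Cyc(\cM)$ after inverting 2. For an oriented Cauchy surface $X^9$ we obtain:
\begin{enumerate}
\item \emph{From K-theory to M-theory.} Every twisted K-theory class of rank zero with $q=0$ oxidizes to an M-brane charge. If $X^9$ is closed and simply connected, then $H^8(X^9;\Z)=0$ and this applies to every class of rank zero.
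\item \emph{From M-theory to K-theory.} Suppose that an M-brane charge allows the remaining Gauss law $\dd F_8=H_3\wedge F_6$ to be solved. Then it comes from twisted K-theory if and only if $\omega=0$ (Thm.~\ref{Cauchy}). Whether or not $\omega$ vanishes, twice the would-be Chern character in degrees $\leq6$ is realized in twisted K-theory (Thm.~\ref{Doubling}).
\item \emph{Optimality.} On a 6-sphere, $\omega$ detects half-integral D2-charge. Every 11D law that receives all K-theory charges has such half-integral charges (Prop.~\ref{Optimal}).
\item \emph{The integral equation of motion.} The Bockstein of $\omega$ is a class $\kappa$ that is defined for every circle bundle and equals $(\Sq^3_\Z+H_3)F_4$ for the trivial one (Prop.~\ref{IEOM}).
\end{enumerate}

\paragraph{Relation to Hypothesis H and Unstable K-Theory.}
The class $c_2$ induces a map $\BSUhat\to\cM$. The laws under discussion are therefore connected as follows:
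\begin{equation}
\begin{tikzcd}[row sep=18pt]
 & \BUhat\ar[r] & \cK\ar[r]\ar[d,"\ox"] & \cT\\
 \Cyc(S^4)\ar[r] & \Cyc(\BSUhat)\ar[r] & \Cyc(\cM)\ar[r,"\omega"] & K(\Z/2,6).
\end{tikzcd}
\end{equation}
Thus (ii) applies to the image of any charge in $S^4$ or $\BSUhat$, and it decides when the unstable twisted K-theory of \cite{BSS26} yields actual twisted K-theory. For both laws, $\omega$ and even $\kappa$ can be nonzero (Prop.~\ref{HypH}).

\paragraph{Worldvolume Fluxes.}
The comparison extends to D4/M5-probes, and the worldvolume fields contribute no further obstruction (Cor.~\ref{Probes}).

\section{The Proofs}

Spaces have the homotopy type of CW complexes, and fibers and pullbacks are homotopy fibers and homotopy pullbacks. We write $B^nA=K(A,n)$ and $[-]_n$ for the $n$th Postnikov section. Cohomology is integral unless coefficients are shown. The Bockstein from mod 2 to integral cohomology is $\beta$, and $\Sq^3_\Z=\beta\,\Sq^2$.

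\paragraph{Models and Periods.}
We use real Sullivan models \cite{FHT01}. If a cocycle $z$ represents $k\in H^{n+1}(X)$, then $\hofib(k)$ is modeled by adjoining a generator $v$ with $\dd v=z$. This $v$ restricts to the fundamental class of the fiber $B^n\Z$, up to sign.

An element $v$ of degree $n$ in a minimal model defines a homomorphism $\pi_n\to\R$, whose values we call the \emph{periods} of $v$ \cite[\S13]{FHT01}. Periods are natural under maps and depend on $v$ only modulo decomposables. If $\pi_n\cong\Z$ and the group of periods of $v$ is $\Z$, then the corresponding Postnikov invariant has real image $\pm[\dd v]$.

An \emph{11D law} is a simply connected space $\cB$ of finite type, with a minimal model on generators $g_4,g_7$ satisfying \eqref{11D}. The space $\cM$ is one, with $g_4$ representing $\iota$. Its only nonzero homotopy groups are $\pi_4\cong\pi_7\cong\Z$. Since $\dd(2g_7)=g_4^2$, the periods of $g_4$ and $g_7$ on $\cM$ form the groups $\Z$ and $\frac12\Z$.

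\paragraph{Circle Reduction.}
A circle bundle $\pi:\widetilde X\to X$ with Euler class $f$ has the Gysin sequence
\begin{equation}\label{Gysin}
 H^{n-2}(X)\xrightarrow{f}H^n(X)\xrightarrow{\pi^*}H^n(\widetilde X)\xrightarrow{\pi_*}H^{n-1}(X)\xrightarrow{f}H^{n+1}(X).
\end{equation}
A model of $\widetilde X$ is obtained by adjoining $\theta$ with $\dd\theta$ representing $f$. Our sign convention is $\pi_*(a+b\theta)=b$.

Maps $\widetilde X\to\cB$ are naturally equivalent to maps $X\to\Cyc(\cB)$ over $BS^1$, their \emph{adjuncts} \cite[\S2.2]{BMSS19}. The circle bundle over $\Cyc(\cB)$ itself is $L\cB$, so
\begin{equation}\label{PiCyc}
 \pi_n\Cyc(\cB)\cong\pi_n\cB\oplus\pi_{n+1}\cB\qquad(n\geq3).
\end{equation}
For an 11D law, the minimal model of $\Cyc(\cB)$ has generators $f_2,h_3,f_4,f_6,h_7$ with differentials as in \eqref{IIA}. If a map $\widetilde X\to\cB$ is modeled by $g_4\mapsto a+b\theta$ and $g_7\mapsto a'+b'\theta$, then its adjunct is modeled by
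\begin{equation}\label{Adjunct}
 (f_2,\,f_4,\,h_3,\,h_7,\,f_6)\longmapsto(\dd\theta,\,a,\,b,\,a',\,b').
\end{equation}
See \cite{VB85}, \cite[\S3]{FSS17} and \cite[Thm.~3.8]{FSS18}. In particular, the periods of $f_4,h_7$ are those of $g_4,g_7$ on the first summand of \eqref{PiCyc}. The periods of $h_3,f_6$ are, up to sign, those of $g_4,g_7$ on the second summand.

\paragraph{The Classifying Space of Twisted K-Theory.}
The fibration $\BU\to\cT\xrightarrow{h}B^3\Z$ has a section, given by the zero class. We use two known facts about it.
\begin{itemize}
\item In its integral Serre spectral sequence, the power sums $s_n=n!\,\ch_n$ satisfy $d_3s_1=0$ and $d_3s_n=n\,h\,s_{n-1}$ for $n\geq2$ \cite[Prop.~3.9]{AS06}.
\item The twist and the components of the twisted Chern character generate its minimal model
\begin{equation}\label{ModelT}
 \R[h_3,x_2,x_4,x_6,\dots],\qquad \dd h_3=\dd x_2=0,\qquad \dd x_{2k+2}=h_3x_{2k},
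\end{equation}
where $x_{2k}$ restricts to $\ch_k$ on $\BU$ (\cite[\S7]{AS06}, \cite[Prop.~10.1]{FSS23}).
\end{itemize}

\begin{lemma}\label{CohT}
There is a unique class $f\in H^2(\cT)$ that restricts to $c_1$, and
\[
\begin{array}{c|ccccccc}
 n&1&2&3&4&5&6&7\\\hline
 H^n(\cT)&0&\Z f&\Z h&\Z f^2&0&\Z f^3\oplus(\Z/2)h^2&0
\end{array}
\]
In particular, $fh=0$.
\end{lemma}
\begin{proof}
In degrees $\leq7$, the nonzero cohomology groups of $B^3\Z$ are $\Z$, $\Z h$ and $(\Z/2)h^2$. The cohomology of $\BU$ is free and even, so $E_3=H^*(B^3\Z)\otimes\Z[c_1,c_2,\dots]$. From $s_2=c_1^2-2c_2$ and $s_3=c_1^3-3c_1c_2+3c_3$ we get
\[
 d_3c_1=0,\qquad d_3c_2=-hc_1,\qquad d_3(c_1c_2)=-hc_1^2,\qquad d_3c_3=-2hc_2 .
\]
Hence $c_1$ survives and defines $f$. In degrees $\leq6$, its powers span the $d_3$-cycles in the column $E_3^{0,*}$. The row $E^{*,0}_3$ survives because of the section.

The only other terms of total degree $\leq7$ are $E_3^{3,2}$ and $E_3^{3,4}$. The first is generated by the boundary $hc_1$. On the second, $d_3(hc_1^2)=0$, while $d_3(hc_2)=h^2c_1$ is the nonzero element of $E_3^{6,2}\cong\Z/2$. So its cycles are spanned by $hc_1^2$ and $2hc_2$, and both are boundaries.
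\end{proof}

\paragraph{The Universal C-Field and the String Charge.}
Let $\pi:\widetilde\cT\to\cT$ be the circle bundle with Euler class $f$. Let $\ell:BS^1\to\BU\to\cT$ classify $\mathcal L-1$, where $\mathcal L$ is the universal line bundle.

\begin{lemma}\label{Gq}
There are unique classes $G\in H^4(\widetilde\cT)$ and $q\in H^8(\cT)$ with
\[
 \pi_*G=h,\qquad \pi^*q=G^2,\qquad \ell^*q=0 .
\]
The same conditions characterize their real images.
\end{lemma}
\begin{proof}
Insert Lem.~\ref{CohT} into \eqref{Gysin}. Since $f:H^2(\cT)\to H^4(\cT)$ is onto and $H^5(\cT)=0$, the map $\pi_*:H^4(\widetilde\cT)\to H^3(\cT)$ is bijective. This defines $G$.

Since $H^7(\cT)=0$, the map $\pi^*:H^8(\cT)\to H^8(\widetilde\cT)$ is onto. Its kernel is $f\cdot H^6(\cT)=\Z f^4$, which $\ell^*$ maps isomorphically onto $H^8(BS^1)$. So exactly one preimage of $G^2$ is killed by $\ell^*$. The argument is unchanged over $\R$.
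\end{proof}

In accordance with \eqref{FluxFormula}, we change generators in \eqref{ModelT} by
\[
 \sum_{k\geq1}f_{2k}:=\frac{x_2/2}{\sinh(x_2/2)}\sum_{k\geq1}x_{2k},
 \qquad\text{so that}\qquad f_2=x_2,\quad f_4=x_4,\quad f_6=x_6-\tfrac1{24}x_2^3 .
\]
The prefactor is closed, so $\dd f_{2k+2}=h_3f_{2k}$. Also $f_{2k}\equiv x_{2k}$ modulo decomposables.

\begin{lemma}\label{RealForms}
The real images of $G$ and $q$ are represented by
\[
 g:=f_4+h_3\theta,\qquad Q:=f_4^2-2f_2f_6 ,
\]
and $q|_{\BU}=c_2^2-c_1c_3$.
\end{lemma}
\begin{proof}
Both elements are closed, and $\pi_*g=h_3$. From $\dd(f_6\theta)=h_3f_4\theta+f_2f_6$ we obtain
\begin{equation}\label{gSquare}
 g^2=Q+2\,\dd(f_6\theta),
\end{equation}
so $\pi^*[Q]=[g]^2$. On $\BU$, the class $[Q]$ becomes
\[
 \tfrac14(c_1^2-2c_2)^2-\tfrac13c_1(c_1^3-3c_1c_2+3c_3)+\tfrac1{12}c_1^4=c_2^2-c_1c_3 ,
\]
which vanishes on $\mathcal L-1$. Lem.~\ref{Gq} now identifies the real images. The formula for $q|_{\BU}$ follows because $H^8(\BU)$ is torsion-free.
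\end{proof}

\begin{corollary}\label{Admissible}
The minimal model of $\cK=\hofib(q)$ has generators $h_3,h_7,f_2,f_4,f_6,f_8,\dots$ with differentials as in \eqref{IIA}.
\end{corollary}
\begin{proof}
Adjoin to \eqref{ModelT} a generator with differential $Q$, and call it $2h_7$.
\end{proof}

\begin{remark}\label{Correction}
The prefactor in \eqref{FluxFormula} cannot simply be dropped. Every 11D law admits the zero charge on the Hopf bundle $S^9\times\R\to\mathbb CP^4\times\R$. If the fluxes of this charge were $\ch(x)$, the $H_7$-equation would give
\[
 0=\ch_2^2-2\,\ch_1\ch_3=c_2^2-c_1c_3-\tfrac1{12}c_1^4 .
\]
This is impossible, since $c_1^4$ would generate $H^8(\mathbb CP^4)$.
\end{remark}

\paragraph{The Oxidation Map.}
The circle bundle $\widetilde\cK$ over $\cK$ is the fiber of $\pi^*q$. Fix a homotopy $\pi^*q\simeq G^2$; all statements below hold for any choice. It gives a pullback square
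\begin{equation}\label{OxSquare}
\begin{tikzcd}[row sep=16pt]
 \widetilde\cK\ar[r]\ar[d]&\cM\ar[d]\\
 \widetilde\cT\ar[r,"G"]&B^4\Z .
\end{tikzcd}
\end{equation}
We define $\ox:\cK\to\Cyc(\cM)$ as the adjunct of the top map. It factors through $[\cK]_7$, because $\Cyc(\cM)$ has no homotopy above degree 7.

\begin{theorem}\label{Main}
The map $\ox$ is an isomorphism on $\pi_n$ for $n\leq5$ and for $n=7$. On $\pi_6$ it is injective with cokernel $\Z/2$. Consequently there is a class $\omega\in H^6(\Cyc(\cM);\Z/2)$ for which \eqref{MainSequence} is a homotopy fiber sequence.
\end{theorem}
\begin{proof}
Because $h$ has a section, $\pi_n\cT$ is $\Z$ for $n=3$ and for even $n\geq2$, and vanishes otherwise. The fibration $B^7\Z\to\cK\to\cT$ gives $\pi_n\cK\cong\pi_n\cT$ for $n\neq7,8$, together with the exact sequence
\[
 0\to\pi_8\cK\to\pi_8\cT\xrightarrow{\ q\ }\Z\to\pi_7\cK\to0 .
\]
The middle map is zero, since $\pi_8\cT=\pi_8\BU$ and $q|_{\BU}$ is decomposable. Hence $\pi_8\cK\cong\Z$, and $\pi_7\cK\cong\Z$ is carried by the fiber $B^7\Z$.

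Comparing with \eqref{PiCyc}, we see that both $[\cK]_7$ and $\Cyc(\cM)$ have homotopy group $\Z$ in degrees $2,3,4,6,7$ and no others. The groups of periods are:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 & f_2&h_3&f_4&f_6&h_7\\\hline
 \cK&\Z&\Z&\Z&\Z&\frac12\Z\\
 \Cyc(\cM)&\Z&\Z&\Z&\frac12\Z&\frac12\Z
\end{array}
\]
In the first row, the entries for $f_{2k}$ express Bott's theorem that $\ch_k$ takes the value $\pm1$ on a generator of $\pi_{2k}\BU$. The other two hold because $h_3$ and $2h_7$ are the fundamental classes of $B^3\Z$ and $B^7\Z$. In the second row, the entry for $f_2$ comes from $\pi_2\Cyc(\cM)\cong\pi_2BS^1$, and the others are the periods of $g_4$ and $g_7$ on $\cM$.

We show in Lem.~\ref{OxFlux} below that $\ox$ preserves these five generators. It therefore preserves periods, so on each homotopy group it is the inclusion of the first row into the second. This proves the first two claims.

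It follows that the fiber of $[\cK]_7\to\Cyc(\cM)$ is $B^5\Z/2$. Both spaces are simply connected, so this fibration is principal \cite[Lem.~4.70]{Hat02}. We let $\omega$ be its classifying map.
\end{proof}

\begin{lemma}\label{OxFlux}
On minimal models, $\ox$ is represented by the map sending each of $f_2,h_3,f_4,f_6,h_7$ to the generator of the same name.
\end{lemma}
\begin{proof}
By \eqref{Adjunct}, it suffices to show that the top map of \eqref{OxSquare} is modeled by
\[
 g_4\mapsto f_4+h_3\theta,\qquad g_7\mapsto h_7+f_6\theta .
\]
This assignment respects differentials, by \eqref{gSquare}. Any model of the map sends $g_4$ to a representative of $G$. By Lem.~\ref{RealForms}, we may assume after a homotopy that this representative is $f_4+h_3\theta$. The image of $g_7$ then differs from $h_7+f_6\theta$ by a cocycle. A coboundary can be removed by a further homotopy, so it remains to show that $H^7(\widetilde\cK;\R)=0$.

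Dividing the model of $\widetilde\cK$ by the contractible pair $(\theta,f_2)$ does not change its cohomology. In degree 7 the quotient is spanned by $h_3f_4=\dd f_6$ and by $h_7$, and $\dd h_7=\frac12f_4^2\neq0$ there.
\end{proof}

\paragraph{Charges on Cauchy Surfaces.}
The element $h_3f_6$ is a cocycle in the model of $\Cyc(\cM)$. If flux densities are quantized by a charge $c$, then $c^*[h_3f_6]=[H_3\wedge F_6]$. This class vanishes precisely when the Gauss law for $F_8$ has a solution.

\begin{theorem}\label{Cauchy}
Let $X$ be an oriented 9-manifold. A charge $c:X\to\Cyc(\cM)$ is the oxidation of a charge $X\to\cK$ if and only if
\[
 c^*\omega=0\in H^6(X;\Z/2)\qquad\text{and}\qquad c^*[h_3f_6]=0\in H^9(X;\R).
\]
In that case, the vertical homotopy classes of lifts of $c$ to $[\cK]_7$ form a torsor over $H^5(X;\Z/2)$. For each such lift, those of its further lifts to $\cK$ form a torsor over $H^8(X)$.
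\end{theorem}
\begin{proof}
The conditions are necessary, by Thm.~\ref{Main} and because $h_3f_6=\dd f_8$ on $\cK$.

Assume that they hold. By Thm.~\ref{Main}, lifts to $[\cK]_7$ are nullhomotopies of $\omega\circ c$. These exist and form the first torsor. Let $c'$ be one such lift.

We have $\pi_8\cK\cong\Z$ and $\pi_9\cK=0$. Hence $[\cK]_9$ is the fiber of a class $k\in H^9([\cK]_7)$, whose real image is $\pm[\dd f_8]=\pm[h_3f_6]$. As $X$ is oriented, $H^9(X)$ is a product of copies of $\Z$, one for each closed component, and it injects into $H^9(X;\R)$. So $c'^*k=0$, and the lifts of $c'$ to $[\cK]_9$ form the second torsor.

Finally, the fiber of $\cK\to[\cK]_9$ is 9-connected. Each of these lifts therefore lifts to $\cK$, uniquely up to vertical homotopy.
\end{proof}

\paragraph{Half-Integral D2-Charge.}
That $G_7$ has half-integral periods under Hypothesis H is known from \cite{FSS21}. This fact implies that Thm.~\ref{Main} cannot be improved by changing the 11D law.

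\begin{proposition}\label{Optimal}
Let $\cB$ be any 11D law.
\begin{enumerate}
\item If some period of $g_4$ is an odd integer, then some period of $f_6$ on $\Cyc(\cB)$ lies in $\frac12+\Z$. Hence no map $\Cyc(\cB)\to[\cT]_7$ pulls $x_6$ back to an odd multiple of $f_6$ modulo decomposables.
\item If a map $\cK\to\Cyc(\cB)$ preserves $f_4$ and $f_6$ modulo decomposables, then its cokernel on $\pi_6$ has even order.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\nu:S^7\to S^4$ be the Hopf map, and write the pullback of the unit volume form as $\dd\xi$. By Whitehead's integral formula for the Hopf invariant, the period of $g_7$ on $\nu$ is $\pm\frac12\int\xi\wedge\dd\xi=\pm\frac12$.

Let $\sigma:S^4\to\cB$ have odd period $m$. On minimal models it sends $g_4\mapsto mg_4$, and hence $g_7\mapsto m^2g_7$. So $\sigma\circ\nu\in\pi_7\cB\subset\pi_6\Cyc(\cB)$ has $f_6$-period $\pm m^2/2$. The second claim follows because all periods of $x_6$ are integers.

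(ii) The image of a generator of $\pi_4\cK$ shows that $1$ is a period of $g_4$. By the proof of (i), the group $\Lambda$ of periods of $f_6$ on $\Cyc(\cB)$ contains $\frac12\Z$. The image of $\pi_6\cK$ has periods $\Z$, and $\pi_6\Cyc(\cB)$ is finitely generated of rank one. So the cokernel is finite and surjects onto $\Lambda/\Z$, which has even order.
\end{proof}

We next show that the first even multiple is always realized. Abbreviate $C=\Cyc(\cM)$ and $K=[\cK]_7$, and regard $\ox$ as an inclusion $K\subset C$.

\begin{lemma}\label{Relative}
We have $H^n(C,K)=0$ for $n\leq6$, and $H^7(C,K)\cong\Z/2$. The generator of the latter maps to $\beta\omega\in H^7(C)$.
\end{lemma}
\begin{proof}
By Thm.~\ref{Main} and the relative Hurewicz theorem, $H_n(C,K)=0$ for $n\leq5$ and $H_6(C,K)\cong\Z/2$. The group $H_7(C,K)$ is finite, because $K\to C$ is a rational equivalence between spaces of finite type. Universal coefficients now give the stated groups.

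The class $\omega$ is the image of the generator of $H^6(C,K;\Z/2)$. The Bockstein of this generator is nonzero, since $H^6(C,K)=0$.
\end{proof}

In particular, the twist $h:K\to B^3\Z$ extends over $C$, uniquely up to homotopy relative to $K$.

\begin{theorem}\label{Doubling}
There is a map $y:\Cyc(\cM)\to[\cT]_7$ over $B^3\Z$, unique up to vertical homotopy, whose restriction to $[\cK]_7$ is twice the tautological class. Its Chern character is
\[
 2\big(f_2+f_4+f_6+\tfrac1{24}f_2^3\big).
\]
If $X$ is an oriented 9-manifold and $c:X\to\Cyc(\cM)$ satisfies $c^*[h_3f_6]=0$, then $y\circ c$ lifts to a twisted K-theory class $X\to\cT$.
\end{theorem}
\begin{proof}
Twisted K-theory is represented by a bundle of spectra over $B^3\Z$ \cite{ABG10}. Let $E$ be its fiberwise truncation to homotopy degrees $2,\dots,7$. For a space over $B^3\Z$, the group $E^0$ consists of the vertical homotopy classes of lifts to $[\cT]_7$.

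The fibers of $E$ have homotopy group $\Z$ in degrees $2,4,6$ and no others. Hence $E^j(C,K)$ has a finite filtration by subquotients of $H^{j+2}(C,K)$, $H^{j+4}(C,K)$ and $H^{j+6}(C,K)$. By Lem.~\ref{Relative}, $E^0(C,K)=0$ and $E^1(C,K)$ has order at most 2. The exact sequence
\[
 0\to E^0(C)\to E^0(K)\to E^1(C,K)
\]
shows that twice any class on $K$ extends uniquely to $C$. This defines $y$. Its character follows from additivity of the Chern character and from Lem.~\ref{OxFlux}, which identifies the models of $K$ and $C$.

As in Thm.~\ref{Cauchy}, the only obstruction to lifting $y\circ c$ to $\cT$ lies in $H^9(X)$ and is detected by its real image. That image is $\pm2\,c^*[h_3f_6+\frac1{24}h_3f_2^3]$. It vanishes by assumption and because $h_3f_2^3=\dd(f_2^2f_4)$.
\end{proof}

\paragraph{The Integral Equation of Motion.}
The space $\cP:=\Cyc(B^4\Z)$ classifies a circle bundle together with an integral 4-class $G$ on its total space; compare the loop group description in \cite{BV05}. Put $h=\pi_*G$. The circle bundle over $\cP$ is $LB^4\Z\simeq B^3\Z\times B^4\Z$, with fundamental classes $h$ and $G$.

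\begin{proposition}\label{IEOM}
\leavevmode
\begin{enumerate}
\item The adjunct $\cT\to\cP$ of the class $G$ of Lem.~\ref{Gq} identifies $\cP$ with $[\cT]_5$.
\item There is a unique $\kappa\in H^7(\cP)$ with $\pi^*\kappa=hG+\Sq^3_\Z G$. It generates $H^7(\cP)\cong\Z$, and $[\cT]_7\simeq\hofib(\kappa)$.
\item The pullback of $\kappa$ to $\Cyc(\cM)$ equals $\beta\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By \eqref{OxSquare}, the map $\ox$ covers $\cT\to\cP$. The maps $\cK\to\cT$, $\Cyc(\cM)\to\cP$ and $\ox$ are isomorphisms on $\pi_{\leq5}$. Hence so is $\cT\to\cP$, and $\cP$ has no higher homotopy groups.

(ii) The pair $(\cP,\cT)$ is 6-connected, with $\pi_7(\cP,\cT)\cong\Z$. Consider the exact sequence
\[
 H^6(\cP)\to H^6(\cT)\to H^7(\cP,\cT)\cong\Z\to H^7(\cP)\to H^7(\cT)=0 .
\]
The first map is onto, since $f^3$ and $h^2$ are defined on $\cP$. So $H^7(\cP)$ is infinite cyclic, generated by the next Postnikov invariant of $\cT$, which we call $\kappa$. As $\pi_7\cT=0$, its fiber is $[\cT]_7$. Since $H^5(\cP)=H^5(\cT)=0$, the map $\pi^*$ is injective on $H^7(\cP)$.

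By the K\"unneth theorem, $\pi^*\kappa=n\,hG+\epsilon\,\Sq^3_\Z G$ with $n\in\Z$ and $\epsilon\in\Z/2$. The real image of $\kappa$ is $\pm[\dd f_6]=\pm[h_3f_4]$. So $n=\pm1$, and we choose the sign of $\kappa$ to make $n=1$.

Passing to fibers of $(f,h)$ turns $\cT\to\cP$ into $B\mathrm{SU}\to B^4\Z$. Thus $\epsilon\,\Sq^3_\Z\iota$ is the first Postnikov invariant of $B\mathrm{SU}$. If it vanished, some class in $H^6(B\mathrm{SU})=\Z c_3$ would take the value 1 on $\pi_6$. But $c_3=2\,\ch_3$ on $B\mathrm{SU}$, so $\epsilon=1$.

(iii) The Serre exact sequence of $B^7\Z\to\cK\to\cT$ contains
\[
 0=H^7(\cT)\to H^7(\cK)\to\Z\xrightarrow{\ q\ }H^8(\cT).
\]
Since $q$ has infinite order, $H^7(K)\cong H^7(\cK)=0$. By Lem.~\ref{Relative}, the group $H^7(C)$ is therefore generated by $\beta\omega$ and has order at most 2.

It remains to see that $\kappa$ is nonzero on $C$. On the constant loops $\cM\to C$ it restricts to $\Sq^3_\Z\iota$. This is nonzero, because $\cM\to B^4\Z$ is 7-connected and hence injective on $H^7$.
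\end{proof}

For a trivial circle bundle, restricting to a section gives $\kappa=(\Sq^3_\Z+H_3)F_4$. This is the expression in \cite[\S11]{DMW03} and, up to sign, the differential in \cite[Prop.~4.6]{AS06}.

\paragraph{Cohomotopy and Unstable K-Theory.}
We pull back $\omega$ and $\kappa$ along the cyclifications of $S^4\to\BSUhat\to\cM$.

\begin{proposition}\label{HypH}
Let $\cB$ be $S^4$ or $\BSUhat$.
\begin{enumerate}
\item The class $\omega$ is the unique nonzero element of $H^6(\Cyc(\cB);\Z/2)$ that vanishes on $BS^1=\Cyc(*)$.
\item There are an oriented 9-manifold $X$ and a charge $X\times S^1\to\cB$ with $\kappa\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The map $S^6\to LS^4$ given by $\nu$ has $f_6$-period $\pm\frac12$. Its image in $C$ does not lift to $K$, so $\omega$ is nonzero on it. On the other hand, $\ell$ lifts to $\cK$ because $\ell^*q=0$. The oxidation of this lift is adjunct to a map $ES^1\to\cM$, which is nullhomotopic. So $\omega$ vanishes on $BS^1$.

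For uniqueness, take first $\cB=S^4$ and use mod 2 coefficients. The Serre spectral sequence of $\Omega S^4\to LS^4\to S^4$ shows that $H^4(LS^4)$ is spanned by $G$ and that $\dim H^6(LS^4)\leq1$. Since $\pi_*G=h\neq0$, the sequence \eqref{Gysin} shows that $H^4(\Cyc(S^4))$ is spanned by $f^2$, and then that $\dim H^6(\Cyc(S^4))\leq2$. As $f^3$ is nonzero on $BS^1$, at most one nonzero class vanishes there.

The map $S^4\to\BSUhat$ is an isomorphism on $\pi_{\leq7}$ \cite{BSS26}. Its cyclification is therefore an isomorphism on $\pi_{\leq6}$ and injective on $H^6(-;\Z/2)$. This gives uniqueness for $\BSUhat$.

(ii) It suffices to treat $S^4$. The integral version of the same spectral sequence shows that $H^6(LS^4)$ is torsion-free and that $H^7(LS^4)$ is generated by $hG$. Here $hG=\pi^*\kappa$, since $G$ comes from $S^4$.

In the model of $LS^4$, degree 6 is spanned by $f_6$, which is not closed. So $H^6(LS^4)=0$, and $\beta$ is injective on $H^6(LS^4;\Z/2)$. As $\omega$ is nonzero on $LS^4$, Prop.~\ref{IEOM}(iii) shows that $\pi^*\kappa$ has order exactly 2. Being a generator, it has nonzero reduction mod 2.

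Every mod 2 homology class is represented by a closed manifold \cite{Tho54}. Hence $\kappa$ is nonzero on some closed 7-manifold $N\to LS^4$. Take $X$ to be the total space of $\det TN\oplus\R$, which is orientable and homotopy equivalent to $N$.
\end{proof}

In the other direction, both of these laws miss some K-theory charges.

\begin{example}\label{Missing}
Let $X^9$ be the product of $S^2\times\R$ with the total space of the canonical bundle of $\mathbb CP^2$. This is a spin manifold homotopy equivalent to $\mathbb CP^2\times S^2$. Let $u,v$ generate the second cohomology of the two factors, and let $\mathcal L_u,\mathcal L_v$ be the corresponding line bundles.

The class $x=(\mathcal L_u-1)(\mathcal L_v-1)$ has $\ch(x)=uv+\frac12u^2v$. It lifts to $\cK$ because $H^8(X)=0$, and so it oxidizes to a charge in $\cM$.

The cohomology of $X$ is torsion-free. A charge in $S^4$ or $\BSUhat$ with the same fluxes would therefore live on $X\times S^1$ and have $G=uv$, so that $\Sq^2G=u^2v\neq0$. But $\Sq^2G=0$ for both laws, since $S^4$ and $B\mathrm{SU}(2)$ have no cohomology in degree 6.
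\end{example}

\paragraph{Probe Branes.}
The fiber inclusion $\wp:B^7\Z\to\cM$ is the counterpart of the fibration used for M5-probes in \cite{BSS26}. Define
\[
 \cD:=\cK\times_{\Cyc(\cM)}\Cyc(B^7\Z)\longrightarrow\cK .
\]

\begin{corollary}\label{Probes}
The fibration $\cD\to\cK$ quantizes the worldvolume Gauss laws
\[
 \dd\mathcal F_2=\varphi^*H_3,\qquad \dd\mathcal H_3=\varphi^*F_4-\varphi^*F_2\wedge\mathcal F_2
\]
of a D4-probe $\varphi:\Sigma\to X$. A relative charge with values in $\Cyc(\wp)$ comes from one with values in $\cD\to\cK$ if and only if its bulk charge comes from $\cK$.
\end{corollary}
\begin{proof}
The map $\wp$ is the fiber of $\iota:\cM\to B^4\Z$, so its relative model adjoins a generator of degree 3 with differential $g_4$. Cyclification turns this into the displayed relations, as in the last corollary of \cite[\S2]{BSS26}. By Lem.~\ref{OxFlux}, base change along $\ox$ preserves them. The second claim is the universal property of the pullback.
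\end{proof}

\section{Conclusion}

The nonlinear Gauss law of $H_7$ requires a nonabelian quantization law, but the RR-sector of that law can remain stable twisted K-theory. Trivializing the class $q$ suffices. The resulting law $\cK$ restricts to the deformed unstable K-theory $\BUhat$ of \cite{BSS26}, quantizes $F_8$ as well, and oxidizes to 11D without any condition on the circle bundle.

The fiber sequence \eqref{MainSequence} measures the remaining difference between the two dimensions. Apart from $F_8$ and its Gauss law, this difference is the single class $\omega$, which no 11D law containing a unit M5-brane can avoid.

We have treated neither the Romans mass and the higher Borcherds fluxes, for which see \cite{GSS26b,GSS26c}, nor tangential twists such as the $\frac14p_1$-shift of $G_4$. Our results also concern charges only. It remains open whether the phase of the M-theory partition function suppresses the sectors with $\kappa\neq0$ in general, as \cite{DMW03} found for vanishing $H_3$.

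\end{document}
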